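\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\P{\mathbb P}
\def\E{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quadratic character sums under initial bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a quadratic character of discriminant $-8d$ with $d\le X$, and reset its values at the primes $p\le y$ to $1$. We prove that the threshold at which its partial sums of every length become nonnegative is $y\asymp(\log X)^4/(\log\log X)^2$. Below this scale almost every character has a negative partial sum. Above it at least one fifth have none.

We also prove that one fifth can be replaced by ``almost all'' if and only if the low-lying zeros hypothesis holds for this family. The results are unconditional.
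\end{abstract}
\maketitle

\section{Introduction}

Let $\chi=\left(\frac{-8d}{\cdot}\right)$, where $d$ is chosen uniformly among the odd squarefree integers in $[1,X]$. This is an odd primitive quadratic character of conductor $q=8d$. Let $\chi_y$ be the completely multiplicative function with $\chi_y(p)=1$ for $p\le y$ and $\chi_y(p)=\chi(p)$ for $p>y$. We determine how large $y$ must be in order that
$$\sum_{n\le N}\chi_y(n)\ge0\qquad\text{for every }N\ge1.$$
When this holds we say that $\chi_y$ \emph{has nonnegative partial sums}.

The question comes from random completely multiplicative functions. Kucheriaviy \cite{Ku} showed that forcing $f(p)=1$ for $p\le(\log x)^{2+\epsilon}$ keeps the partial sums of such a function nonnegative up to $x$ with probability $1-o(1)$. Angelo and Xu \cite{AX} showed that the exponent $2$ cannot be lowered. In particular, no finite bias keeps a random function nonnegative forever. For characters a finite bias can do this, and the critical size is
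$$y_0=\frac{(\log X)^4}{(\log\log X)^2}.$$

It is even enough to delete the primes at which $\chi$ is negative. Put
$$P=\prod_{p\le y,\ \chi(p)=-1}p,\qquad \chi_y^*(n)=\chi(n)\mathbf 1_{(n,P)=1},$$
so that $\chi_y^*$ is the character modulo $qP$ induced by $\chi$. Let $\gamma(\chi)$ be the smallest value of $|\operatorname{Im}\rho|$ over the nontrivial zeros $\rho$ of $L(s,\chi)$.

\begin{theorem}\label{above}
Suppose that $y/y_0\to\infty$ as $X\to\infty$. Then with probability at least $\frac15-o(1)$, both $\chi_y^*$ and $\chi_y$ have nonnegative partial sums. More precisely, for each fixed $c>0$, this holds for all but $o(X)$ of the characters with $\gamma(\chi)\ge c/\log X$.
\end{theorem}

\begin{theorem}\label{below}
Suppose that $y=o(y_0)$. Then with probability $1-o(1)$, both $\chi_y^*$ and $\chi_y$ have a negative partial sum.
\end{theorem}

The number $\frac15$ comes from Conrey and Soundararajan \cite[Theorem 1 and the remarks following it]{CS}. They proved that for some $c>0$ and all large $X$,
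\begin{equation}\label{CS}
\P\big(\gamma(\chi)\ge c/\log X\big)\ge\tfrac15.
\end{equation}
The \emph{low-lying zeros hypothesis} asserts that $\P(\gamma(\chi)\le c/\log X)\to0$ whenever $c=c(X)\to0$. It is predicted by the conjectures of Katz and Sarnak \cite{KS}, and it implies that $L(\frac12,\chi)\neq0$ for almost all $\chi$. Hough \cite{Ho} used it to derive the Keating--Snaith central limit theorem. It turns out to be equivalent to a statement about signs of character sums.

\begin{theorem}\label{equiv}
The low-lying zeros hypothesis holds if and only if, whenever $y/y_0\to\infty$, the function $\chi_y$ has nonnegative partial sums with probability $1-o(1)$. The same is true with $\chi_y^*$ in place of $\chi_y$.
\end{theorem}

Positivity is an old approach to real zeros of $L$-functions. Chowla \cite{Ch} proposed to exclude such zeros by showing that iterated partial sums of $\chi$ are nonnegative. Heilbronn \cite{He} showed that this can fail, and Baker and Montgomery \cite{BM} showed that it almost always fails. See Kalmynin \cite{Kal} for a quantitative bound for Legendre symbols. Chowla, DeLeon and Hartung \cite{CDH} studied the remedy of passing to an induced character. Our theorems find the cost of this remedy, and show that almost all characters whose zeros stay at a typical distance from the real axis admit it. We do not prove anything about unmodified primitive characters with nonnegative partial sums, and we do not improve \eqref{CS}.

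Here is a heuristic for the exponent $4$. Near $s=\frac12$, the bias multiplies $L(\frac12+z,\chi)$ by roughly $\exp(a+bz+Vz^2/2)$, with $V\asymp\sqrt y\log y$. A pair of zeros $\frac12\pm i\gamma$ contributes the factor $1+z^2/\gamma^2$. As is well known, $(1+z^2/\gamma^2)e^{z^2/2\gamma^2}$ is the Laplace transform of a positive multiple of $v^2e^{-\gamma^2v^2/2}$. So each pair of zeros uses up $\gamma^{-2}$ of the variance $V$, and typically $\sum\gamma^{-2}\asymp(\log X)^2$.

The proof of Theorem \ref{above} has to cover all lengths up to the period $qP=e^{y/2+o(y)}$. Up to length almost $\sqrt P$ we adapt the saddle point method of Hildebrand and Tenenbaum \cite{HT}. Beyond that the sum is governed by the fractional parts of $N/(qr)$, as $r$ runs over the divisors of $P$. We control these for every $N$ by removing a random prime from $r$, an idea that goes back to Daboussi \cite{DD}. The proof of Theorem \ref{below} follows the real variable method of \cite{BM} and \cite{AX}, with logarithmic convexity in place of monotonicity. Convexity ignores the large linear term $bz$, which is why it reaches the exponent $4$.

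\section{Proof of Theorem \ref{above}}

We write $L(s)=L(s,\chi)$, $S(z)=\sum_{n\le z}\chi(n)$ and $e(\theta)=e^{2\pi i\theta}$. The distance from $\theta$ to the nearest integer is $\|\theta\|$. Nontrivial zeros are $\rho=\beta+i\gamma$, and
$$\xi(s)=(q/\pi)^{s/2}\,\Gamma\big(\tfrac{s+1}2\big)L(s)=\xi(1-s),\qquad H(\sigma)=\sum_\rho\frac1{|\rho-\sigma|^2}.$$
If $\xi(\sigma)\ne0$, the Hadamard product gives
\begin{equation}\label{hadamard}
\frac{\xi(\sigma+z)}{\xi(\sigma)}\exp\Big(-z\frac{\xi'}{\xi}(\sigma)\Big)=\prod_\rho\Big(1+\frac z{\sigma-\rho}\Big)e^{-z/(\sigma-\rho)}.
\end{equation}
This has modulus at most $\exp(|z|^2H(\sigma)/2)$, and it equals $1+O(|z|^2H(\sigma))$ when $|z|^2H(\sigma)\le\frac14$. We also use the elementary relation
\begin{equation}\label{orth}
\E\,\chi(n)=\mathbf 1_{n=\square}\prod_{p\mid n}\frac p{p+1}+O(nX^{-1/2})\qquad(n\text{ odd}).
\end{equation}

Multiplication by a Dirichlet series with nonnegative coefficients preserves nonnegativity of partial sums. Passing from $\chi_y^*$ to $\chi_y$ is such a multiplication, and so is increasing $y$ in either function. We call this \emph{monotonicity}. In this section it allows us to consider only $\chi_y^*$, and to assume that $y=Ay_0$ with $A\to\infty$ and $A\le\log\log X$. Then
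\begin{equation}\label{ysize}
y=(\log X)^{4+o(1)},\qquad \sqrt y\log y\asymp\sqrt A(\log X)^2.
\end{equation}
Put $Q(s)=\prod_{p\mid P}(1+p^{-s})$. The Dirichlet series and partial sums of $\chi_y^*$ are
$$F(s)=L(s)Q(s),\qquad \Sigma(x)=\sum_{n\le x}\chi_y^*(n)=\sum_{r\mid P}S(x/r).$$
We always take $x\in\mathbb Z+\frac12$.

The first lemma combines Selberg's explicit formula with a zero density estimate.

\begin{lemma}\label{selberg}
Let $100\le\nu\le\log\log X$, $w=X^{1/\nu}$ and $\sigma_w=\frac12+\frac4{\log w}$. There are weights $0\le a_w(n)\le1$, equal to $1$ for $n\le w$ and to $0$ for $n>w^3$, with the following property. Put $D_w(\sigma)=\sum_n a_w(n)\Lambda(n)\chi(n)n^{-\sigma}$. With probability tending to $1$ as $\nu$ and $X$ tend to infinity:
\begin{enumerate}
\item[(i)] no zero has $\beta>\frac12+\frac2{\log w}$ and $|\gamma|\le w^{3(\beta-1/2)}/\log w$;
\item[(ii)] $H(\sigma_w)\ll(\log X+|D_w(\sigma_w)|)\log w$;
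\item[(iii)] $-\frac{L'}L(\sigma)=D_w(\sigma)+O\big(w^{(1/2-\sigma)/2}(\log X+|D_w(\sigma_w)|)\big)$ for $\sigma\ge\sigma_w$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

This is \cite[Lemmas 3.1--3.3]{LN}. It is written there for discriminants $8d$, but the sign plays no role. Parts (ii) and (iii) follow from (i) for each primitive character. Part (i) follows from the density estimate \cite[Theorem 2.7]{Ho}, which rests on the mollified moments computed in \cite{CS} for exactly our family. By \eqref{orth} we also have
\begin{equation}\label{Dw}
\E|D_w(\sigma)|^2\ll(\sigma-\tfrac12)^{-2}\qquad(\tfrac12<\sigma\le2).
\end{equation}

Next we collect the properties of a typical character. After this lemma the proof involves no more averaging over $\chi$.

\begin{lemma}\label{typical}
Fix $\epsilon>0$. There is a constant $\nu$ such that, for large $X$, with probability at least $1-\epsilon$ we have $q\asymp X$ and the following. The implied constants depend only on $\epsilon$.
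\begin{enumerate}
\item[(a)] Every zero satisfies $|\beta-\frac12|\le\max(2/\log w,|\gamma|/3)$. Also $H(\sigma_w)\ll(\log X)^2$, and $\log L(\sigma)\ll\log\log X$ for $\sigma_w\le\sigma\le2$.
\item[(b)] For $2\le z\le y$, $|t|\le\exp((\log z)^2)$ and all real $\theta$,
$$\sum_{p\le z}\chi(p)p^{it}e(p\theta)\ll z^{0.6}.$$
\item[(c)] For $2\le z\le y$ and $s=\sigma+it$ with $0.6\le\sigma\le2$ and $|t|\le\exp((\log y)^2)$,
$$\log L(s)=\sum_{2\le n\le z}\frac{\Lambda(n)\chi(n)}{n^s\log n}+O(z^{0.51-\sigma}\log X).$$
\item[(d)] Let $\phi(\theta)=\pi S(q\theta)/\sqrt q$. For $\theta,\theta'\ge0$ and every power of two $M\le X^{0.6}$,
\begin{gather*}
\phi(\theta)=\sum_{n\le M}\frac{\chi(n)}n(1-\cos2\pi n\theta)+O(M^{-1/10}),\\
\phi(\theta)-\phi(\theta')\ll|\theta-\theta'|^{1/10}+X^{-0.09},\qquad \phi(\theta)\ll\min(1,\theta^{0.09}).
\end{gather*}
\item[(e)] With $T_*=\exp(y^2)$, we have $\displaystyle\int_{-T_*}^{T_*}\frac{|L(\frac12+it)|^2}{1+|t|}\,dt\le y^{O(1)}$.
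\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu$ so that the conclusions of Lemma \ref{selberg} fail with probability at most $\epsilon/2$. In each step below, the constants are taken large enough to make the exceptional probability a small multiple of $\epsilon$.

(a) The first claim follows from Lemma \ref{selberg}(i), the inequality $e^u\ge u$ and the functional equation. By \eqref{Dw} and Markov's inequality, we may assume that $D_w(\sigma_w)\ll\log X$ and $\int_{\sigma_w}^2|D_w(\sigma)|\,d\sigma\ll\log\log X$. The other two claims now follow from (ii), and by integrating (iii).

(b) Let $z\le y$ be an integer and $k=\lceil z^{0.1}\rceil$. Then $z^k=X^{o(1)}$, so by \eqref{orth} the $2k$-th moment of the sum is $\ll(kz)^k$. For given $t$ and $\theta$, the sum therefore exceeds $Bz^{0.6}$ with probability $\ll(2/B^2)^k$. It suffices to test a net of $O(z^4\exp((\log z)^2))$ pairs $(t,\theta)$. The total probability, summed over $z$, tends to $0$ as $B\to\infty$.

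(c) By Lemma \ref{selberg}(i), there are no zeros with $\beta>0.505$ up to a height which is a fixed positive power of $X$. In such a region \cite[Lemma 2.1]{GS} gives the formula with error $O(z^{0.505-\sigma}(\log z)^2\log q)$.

(d) We use a fourth moment argument in the manner of \cite{MV}. Let $M_0$ be the largest power of two not exceeding $X^{0.6}$. P\'olya's Fourier expansion gives the first formula for $M=M_0$, with error $O(X^{-0.09})$. For a power of two $M<M_0$ put
$$g_M(\theta)=\sum_{M<n\le2M}\frac{\chi(n)e(n\theta)}n.$$
Then $g_M(\theta)^2=\sum_{m\le4M^2}b_m\chi(m)$, where $|b_m|\le\tau(m)/M^2$ and $\tau$ is the divisor function. Heath-Brown's quadratic large sieve \cite{HB}, in the form \cite[Lemma 3.4]{CS}, gives
$$\E|g_M(\theta)|^4\le X^{o(1)}\Big(1+\frac{M^2}X\Big)\sum_{m_1m_2=\square}|b_{m_1}b_{m_2}|\le X^{o(1)}\Big(\frac1{M^2}+\frac1X\Big).$$
This is $\ll M^{-3/2}$ when $M\ge X^{1/100}$. For smaller $M$ the bound $M^{-3/2}$ follows from \eqref{orth}. Since $\|g_M\|_\infty^4\ll M\int_0^1|g_M|^4$, we get $\E\sum_MM^{0.4}\|g_M\|_\infty^4\ll1$. So we may assume that $\|g_M\|_\infty\ll M^{-1/10}$ for all $M$, and then $\|g_M'\|_\infty\ll M^{9/10}$ by Bernstein's inequality. Summing over $M$ gives the first two claims. The last one follows because $\phi$ has period $1$ and vanishes on $[0,1/q)$.

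(e) Jutila \cite{Ju} proved that $\E\int_{-W}^W|L(\frac12+it)|^2dt\ll W(\log XW)^{O(1)}$ for $W\ge1$. Sum over dyadic $W$ and apply Markov's inequality.
\end{proof}

For the rest of this section $\chi$ satisfies Lemma \ref{typical} and $\gamma(\chi)\ge c/\log X$. Implied constants may depend on $\epsilon$ and $c$. At most $y^{1/4+o(1)}$ primes divide $q$. So (b) shows that, for $\sqrt y\le z\le y$, each of the values $\chi(p)=\pm1$ is taken by $(\frac12+o(1))\pi(z)$ primes $p\le z$. By (b), and (c) with $z=y$,
\begin{equation}\label{Lone}
L(\sigma)\asymp1\qquad(0.9\le\sigma\le1).
\end{equation}

We treat short sums first.

\begin{lemma}\label{short}
If $x\le\exp((\log y)^{3/2})$, then $\Sigma(x)\ge0$.
\end{lemma}

\begin{proof}
For $x\le y$ every term is nonnegative, so let $x>y$. Let $g$ be the indicator function of the integers composed of primes $p\le y$ with $\chi(p)=1$, and let $Z(s)$ be its Dirichlet series. On $\operatorname{Re}s=1+1/\log x$, $|t|\le x^2$, part (c) with $z=y$ gives $F(s)=Z(s)(1+O(y^{-1/5}))$. By Perron's formula,
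$$\Sigma(x)=\sum_{n\le x}g(n)+O\big(xy^{-1/5}(\log x)^2\big).$$
Let $k=\lceil\log x/\log y\rceil\ll\sqrt{\log y}$ and $z=x^{1/k}\in[\sqrt y,y]$. Products of $k$ primes $p\le z$ with $\chi(p)=1$ contribute at least $(z/(3\log z))^k/k!=xy^{-o(1)}$ to the main term.
\end{proof}

For longer sums we use a saddle point. Fix a small $\delta>0$, to be chosen in Lemma \ref{long}, and put
$$\sigma_-=\frac\delta{\log y},\qquad\sigma_+=1-\frac{\log\log y}{3\log y},\qquad T=\exp((\log y)^{6/5}).$$
For $\sigma\in[\sigma_-,\sigma_+]$ write $U=y^{1-\sigma}\ge(\log y)^{1/3}$ and
$$V=(\log Q)''(\sigma)=\sum_{p\mid P}\frac{p^\sigma(\log p)^2}{(1+p^\sigma)^2}.$$
Then
\begin{equation}\label{V}
\max\big(U^{0.96}(\log y)^2,\ U\log y\big)\ll V\ll U(\log y)^2,
\end{equation}
where the two lower bounds come from the primes above $y^{0.96}$ and above $y/2$.

\begin{lemma}\label{line}
The following hold uniformly for $\sigma\in[\sigma_-,\sigma_+]$, with a constant $c_1>0$.
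\begin{enumerate}
\item[(i)] $L(\sigma)\ge y^{-O(1)}\max(1,q^{1/2-\sigma})$ and $(\log F)''(\sigma)\sim V$.
\item[(ii)] For $t\sqrt V$ in any fixed bounded set,
$$F(\sigma+it)\sim F(\sigma)\exp\big(it\tfrac{F'}F(\sigma)-Vt^2/2\big).$$
\item[(iii)] For $G=Q$ and for $G=F$,
$$\frac{|G(\sigma+it)|}{G(\sigma)}\le\begin{cases}\exp(-c_1Vt^2),&|t|\le1/\log y,\\ \exp(-c_1U^{0.96}),&1/\log y\le|t|\le T^2.\end{cases}$$
\end{enumerate}
Moreover, if $\exp((\log y)^{3/2})\le x\le P^{1/2-\delta}$, then a unique $\sigma\in[\sigma_-,\sigma_+]$ satisfies $-\frac{F'}F(\sigma)=\log x$. If also $x\le X^2$, then $\sigma>0.7$.
\end{lemma}

\begin{proof}
We start with $Q$. Comparing each factor with its value at $t=0$ gives
$$\frac{|Q(\sigma+it)|}{Q(\sigma)}\le\exp\Big(-\frac14\sum_{p\mid P}\frac{1-\cos(t\log p)}{p^\sigma}\Big).$$
For $|t|\le1/\log y$ the sum is $\gg Vt^2$. The Vinogradov--Korobov zero-free region gives
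$$\sum_{p\le z}p^{it}\log p=\frac{z^{1+it}}{1+it}+O\Big(\frac z{(\log z)^{10}}\Big)\qquad\big(|t|\le\exp((\log z)^{5/4})\big).$$
Together with (b), this shows that for $1/\log y\le|t|\le T^2$ the sum is at least
$$\frac{U^{0.96}}{\log y}\sum_{\substack{p\mid P\\p>y^{0.96}}}\frac{\log p}p\big(1-\cos(t\log p)\big)
=\frac{U^{0.96}}{2\log y}\Big(\int_{0.96\log y}^{\log y}(1-\cos tv)\,dv+o(1)\Big),$$
which is $\gg U^{0.96}$. This proves (iii) for $Q$. For $|t|\le1/\log y$ we have $(\log Q)'''(\sigma+it)\ll V\log y=o(V^{3/2})$, so (ii) also holds with $Q$ in place of $F$. It remains to show that $L$ does not disturb these estimates.

Suppose that $\sigma\ge0.7$. Part (c) with $z=y^{0.9}$ gives
\begin{equation}\label{logL}
\log L(s)\ll U^{0.9}\log\log y=o(U^{0.96})
\end{equation}
for $|\operatorname{Re}s-\sigma|\le2/\log y$ and $|\operatorname{Im}s|\le T^2$. By Cauchy's estimate and \eqref{V}, $(\log L)''(s)=o(V)$ for $|s-\sigma|\le1/\log y$. This gives (ii), (iii) and the second claim of (i).

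Now we use the zeros. By (a) and the assumption on $\gamma(\chi)$, every zero satisfies $|\rho-\sigma_w|\ll|\gamma|$. Hence, for all real $\sigma$,
\begin{equation}\label{H}
H(\sigma)\le\sum_\rho\gamma^{-2}\ll H(\sigma_w)\ll(\log X)^2.
\end{equation}
We have $\xi'(\frac12)=0$ and $|(\log\xi)''|\le H$ on the real line, so $\log\xi$ varies by $O(1)$ on $[\frac12,\sigma_w]$. With (a) and the functional equation, this gives the first claim of (i).

If $\sigma\le\frac12+1/\log y$, then \eqref{ysize}, \eqref{V} and \eqref{H} give $H(\sigma)\ll V/\sqrt A$. This is where the size of $y_0$ enters. If $\frac12+1/\log y\le\sigma\le0.7$, then (a) gives $|\rho-\sigma|\gg|\gamma|+1/\log y$. In that case $H(\sigma)\ll(\log y)^2\log X$, while $V\gg y^{0.3}$. So $H(\sigma)=o(V)$ whenever $\sigma\le0.7$. By \eqref{hadamard}, this proves (ii), the second claim of (i) and the first bound in (iii) for these $\sigma$. The second bound in (iii) holds because $|L(\sigma+it)|/L(\sigma)\le X^{O(1)}$, while $U^{0.96}\ge(\log X)^{1.1}$.

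Finally, $-F'/F$ is decreasing by (i). By \eqref{logL} and Cauchy's estimate, it is $\ll(\log y)^{4/3}$ at $\sigma_+$ and $\gg y^{0.3}$ at $0.7$. At $\sigma_-$ we have $L'/L\ll(\log X)^2$ by \eqref{H}, and
$$-\frac{Q'}Q(\sigma_-)=\sum_{p\mid P}\frac{\log p}{1+p^{\sigma_-}}\ge\Big(\frac12-\frac\delta4\Big)\log P.$$
Since $\log P\sim y/2$, the last two assertions follow.
\end{proof}

\begin{lemma}\label{middle}
Let $\exp((\log y)^{3/2})\le x\le P^{1/2-\delta}$, and let $\sigma$ be the point given by Lemma \ref{line}. Then, uniformly in $x$,
$$\Sigma(x)\sim\mathcal M:=\frac{x^\sigma F(\sigma)}{\sigma\sqrt{2\pi V}}>0.$$
\end{lemma}

\begin{proof}
Define
$$\widetilde S(z)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}S(ze^{v/T})e^{-v^2/2}\,dv.$$
Mellin inversion gives
$$\sum_{r\mid P}\widetilde S(x/r)=\frac1{2\pi i}\int_{(\sigma)}F(s)x^se^{s^2/2T^2}\frac{ds}s.$$
We have $\sigma\sqrt V\to\infty$. So Lemma \ref{line} and dominated convergence show that $|t|\le1/\log y$ contributes $(1+o(1))\mathcal M$. The range $1/\log y\le|t|\le T^2$ contributes
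$$\ll x^\sigma F(\sigma)\exp(-c_1U^{0.96})\log T=o(\mathcal M).$$
The rest is negligible because of the Gaussian factor.

It remains to prove that $\sum_{r\mid P}\Delta(x/r)=o(\mathcal M)$, where $\Delta=S-\widetilde S$. For $z<\frac12$ we have $\Delta(z)\ll\sqrt q\,e^{-T^2/5}$. As $P\le e^y$, the terms with $r>2x$ may be ignored.

\emph{Case 1: $\sigma\le1/100$.} By (d), for $z\ge\frac12$ we have
$$\Delta(z)\ll\sqrt q\,\min\big(1,z/(qT)\big)^{1/20}.$$
Esseen's concentration inequality and Lemma \ref{line}(iii) give, for every $R>0$,
$$\#\{r\mid P:R<r\le eR\}\ll R^\sigma\int_{-1}^1|Q(\sigma+it)|\,dt\ll\frac{R^\sigma Q(\sigma)}{\sqrt V}.$$
Summing over $R=e^jx/(qT)$ with $j\in\mathbb Z$, we obtain
$$\sum_{r\mid P,\ r\le2x}|\Delta(x/r)|\ll\sqrt q\Big(\frac x{qT}\Big)^\sigma\frac{Q(\sigma)}{\sigma\sqrt V}\ll T^{-\sigma}\mathcal M.$$
Here we used $L(\sigma)\asymp q^{1/2-\sigma}$, which follows from \eqref{Lone} and the functional equation. Since $T^{\sigma_-}\to\infty$, this case is complete.

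\emph{Case 2: $\sigma>1/100$.} Put
$$\mathcal N=x^\sigma Q(\sigma)\max(1,q^{1/2-\sigma}),\quad B=\exp((\log y)^{1.05}),\quad D=\exp((\log y)^{1.1}).$$
By Lemma \ref{line}(i), $\mathcal M\ge y^{-O(1)}\mathcal N$. It is therefore enough to save an arbitrary power of $y$ over $\mathcal N$.

There are at most $(x/qB)^\sigma Q(\sigma)$ divisors with $x/r>qB$. Since $\Delta\ll\sqrt q$, they contribute $\ll B^{-1/100}\mathcal N$. From now on $r$ runs over the divisors with $\frac12\le x/r\le qB$. For these put
$$a_r=(x/r)^{1/2}\ll\sqrt B\,\max(1,q^{1/2-\sigma})(x/r)^\sigma,\qquad J(t)=\sum_ra_r(x/r)^{it}.$$
Then $\sum_r a_r\ll\sqrt B\,\mathcal N$. Each $x/r$ is at distance at least $1/(4x)$ from the integers. We apply Perron's formula at height $T_*$ and move the contour to $s=\frac12+it$, using the convexity bound on the horizontal sides. This gives
\begin{equation}\label{error}
\sum_r\Delta(x/r)=\frac1{2\pi}\int_{-T_*}^{T_*}L(s)\big(1-e^{s^2/2T^2}\big)J(t)\frac{dt}s+O(e^yT_*^{-1/2}).
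\end{equation}
By (e), the range $|t|\le\sqrt T$ contributes at most $y^{O(1)}\sqrt B\,\mathcal N/T$.

For larger $t$ we claim that every interval $I$ of length $2/\sqrt T$ satisfies
\begin{equation}\label{conc}
\sum_{\log r\in I}a_r\ll\sqrt B\,D^{-1/100}\mathcal N.
\end{equation}
The argument is in the spirit of \cite{Hi}. Each $r>D$ has a divisor $d_r\in(D,Dy]$. Logarithms of distinct integers up to $Dy$ differ by more than $2/\sqrt T$, so the map $r\mapsto r/d_r$ is injective on those $r>D$ with $\log r\in I$. The sum of $r^{-\sigma}$ over these $r$ is therefore at most $D^{-\sigma}Q(\sigma)$. There is also at most one $r\le D$ with $\log r\in I$. If it occurs, then $x\le qBD\le X^2$, so $\sigma>0.7$ and $a_r\le x^{-0.2}\mathcal N\le\mathcal N/D$. This proves \eqref{conc}.

Majorizing by a Fej\'er kernel, we deduce that for $W\ge\sqrt T$,
$$\frac1W\int_{-W}^W|J(t)|^2dt\ll\sum_{|\log(r/r')|\le1/W}a_ra_{r'}\ll BD^{-1/100}\mathcal N^2.$$
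There are $O(y^2)$ dyadic ranges below $T_*$. By Cauchy--Schwarz and (e), the remaining part of \eqref{error} is at most $y^{O(1)}\sqrt B\,D^{-1/200}\mathcal N$, which is small enough.
\end{proof}

For the longest sums we use the periodicity of $S$. Let $N(\alpha)$ be the number of divisors of $P$ up to $\alpha$. Let $\psi(\theta)$ be the average of $e(p\theta)$ over all primes in $(y/2,y]$. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over a random divisor, with $\chi$ fixed.

\begin{lemma}\label{divisors}
For every small $\eta>0$ there is $\delta>0$ such that the following holds for large $X$. Let $\alpha\ge P^{1/2-2\delta}$, let $r$ be uniform among the divisors of $P$ up to $\alpha$, and put $\theta=\alpha/r$. Then, with absolute implied constants:
\begin{enumerate}
\item[(i)] $N(2\alpha/y)\ge(1-O(\eta))N(\alpha)$;
\item[(ii)] $\mathbf E\,e(n\theta)=\mathbf E\,\psi(n\theta)+O(\eta)$ for every integer $n$;
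\item[(iii)] $\mathbf P\big(y^{-6/5}<\|m\theta\|\le y^{-1/2}\big)\ll\eta$ for every integer $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\sim y/(2\log y)$ be the number of prime factors of $P$. Let $\mathcal P$ be the set of those exceeding $y/2$, so that $|\mathcal P|\sim k/2$. Call a divisor $r$ of $P$ \emph{regular} if, for all real $u$,
$$\Big|\sum_{p\in\mathcal P,\ p\mid r}e(pu)-\frac12\sum_{p\in\mathcal P}e(pu)\Big|\le\eta|\mathcal P|.$$
Apply Hoeffding's inequality on a net of $O(y/\eta)$ values of $u$. It shows that at most $2^ke^{-c_2\eta^2k}$ divisors are irregular, where $c_2>0$ is absolute. On the other hand $\log P\sim k\log y$, so every divisor with $\lfloor(\frac12-3\delta)k\rfloor$ prime factors is at most $\alpha$. Thus $N(\alpha)\ge2^ke^{-O(\delta^2k)}$. If $\delta$ is a small multiple of $\eta$, there are at most $y^{-2}N(\alpha)$ irregular divisors.

When $r$ is regular, choose $p$ uniformly among its prime factors in $\mathcal P$. If $r'$ has $\omega$ prime factors in $\mathcal P$, then
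$$\mathbf P(r/p=r')\le\frac1{N(\alpha)}\cdot\frac{|\mathcal P|-\omega}{\omega+1}.$$
For regular $r'$ this is at most $(1+O(\eta))/N(\alpha)$. The irregular $r'$ have total probability $O(1/y)$. Hence the laws of $r/p$ and $r$ are within $O(\eta)$ in total variation. The same is then true of $p\theta$ and $\theta$.

Part (i) follows because $r/p\le2\alpha/y$. For (ii), regularity and Lemma \ref{typical}(b) show that the average of $e(np\theta)$ over the choice of $p$ is $\psi(n\theta)+O(\eta)$.

For (iii), we claim that if $\|u\|>y^{-6/5}$, then at most $y^{0.95}$ primes $p\in(y/2,y]$ satisfy $\|pu\|\le y^{-1/2}$. Suppose there are more. Two of them differ by at most $y^{0.05}$, so $u=a/b+v$ with $(a,b)=1$, $b\le y^{0.05}$ and $|v|\le2y^{-1/2}$. All these primes satisfy $\|pbv\|\le by^{-1/2}$. If $|v|>y^{-6/5}$, the number of positive integers up to $y$ with this property is
$$\ll(yb|v|+1)(y^{-1/2}/|v|+1)\ll y^{0.7},$$
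which is too few. So $|v|\le y^{-6/5}$. Then $\|pa/b\|\le2y^{-1/5}<1/b$, which forces $b\mid p$ and hence $b=1$. This contradicts $\|u\|>y^{-6/5}$, and proves the claim. Taking $u=m\theta$, we obtain
\begin{align*}
\mathbf P\big(\|m\theta\|\le y^{-1/2}\big)&=\mathbf P\big(\|mp\theta\|\le y^{-1/2}\big)+O(\eta)\\
&\le\mathbf P\big(\|m\theta\|\le y^{-6/5}\big)+O(\eta).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{long}
There is $\delta>0$, depending only on $\epsilon$, such that for large $X$ we have $\Sigma(x)>0$ whenever $P^{1/2-\delta}\le x\le qP/2$.
\end{lemma}

\begin{proof}
We will choose a large power of two $M$, then a small $\eta$, and then $\delta$ by Lemma \ref{divisors}. Put $\alpha=x/q$, and let $r$ and $\theta$ be as in that lemma. Since $qy=P^{o(1)}$, part (i) applies at every point above $\alpha/y$. It gives $\mathbf P(r>\alpha/y)\ll\eta$. Together with Lemma \ref{typical}(d), it also gives
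$$\sum_{r\mid P,\ r>\alpha}|\phi(\alpha/r)|\ll\sum_{j\ge0}2^{-0.09j}\big(N(2^{j+1}\alpha)-N(2^j\alpha)\big)\ll\eta N(\alpha).$$
So by (d) and Lemma \ref{divisors}(ii),
\begin{equation}\label{average}
\frac{\pi\,\Sigma(x)}{\sqrt q\,N(\alpha)}=\mathbf E\,\Phi(\theta)+O(\mathcal E),
\end{equation}
where
$$\Phi(\theta)=\sum_{n\le M}\frac{\chi(n)}n\big(1-\operatorname{Re}\psi(n\theta)\big),\qquad\mathcal E=M^{-1/10}+\eta\log M.$$

Vinogradov's estimate and the Siegel--Walfisz theorem (see \cite[Chapter 13]{IK}) give an integer $R=R(\eta)\ge6$ with the following property. For large $y$, if $|\psi(u)|>\eta$, then $\|bu\|\le y^{-0.9}$ for some $1\le b\le R$. Put $m=(MR)!$. Call $\theta$ \emph{minor} if $\|m\theta\|>y^{-1/2}$. For $b\mid m$, say that $\theta$ has \emph{type $b$} if it lies within $y^{-6/5}/m$ of a reduced fraction with denominator $b$. Let $\lambda_b$ be the probability of type $b$. By Lemma \ref{divisors}(iii), all other $\theta$ have total probability $O(\eta)$, and they contribute $O(\mathcal E)$ to \eqref{average}.

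If $\theta$ is minor, then $|\psi(n\theta)|\le\eta$ for all $n\le M$. Integrating (d) over a period, on which $\phi$ has mean $L(1)$, we get
$$\Phi(\theta)=L(1)+O(\mathcal E).$$
If $\theta$ has type $b$, then $\psi(n\theta)=c_b(n)/\varphi(b)+o(1)$, where $c_b(n)$ is Ramanujan's sum. By (d), $\Phi(\theta)$ is then within $O(\mathcal E)$ of the average of $\phi(a/b)$ over reduced residues $a$. The full Fourier series of $\phi$ represents it everywhere up to $O(q^{-1/2})$. Using $c_b(n)=\sum_{j\mid(b,n)}j\mu(b/j)$, we obtain
$$\Phi(\theta)=L(1)(1-h(b))+O(\mathcal E),\qquad h(b)=\frac1{\varphi(b)}\sum_{j\mid b}\chi(j)\mu(b/j).$$
The function $h$ is multiplicative. Since $\chi(2)=0$, we have $h(2)=-1$. Also $h(3)=(\chi(3)-1)/2$, and $|h|\le\frac12$ at every other prime power. Hence $h(b)\le\frac12$ except for two \emph{bad} types, at which $h(b)=1$. These are $b=1$ and, when $\chi(3)=-1$, also $b=6$. Let $\lambda$ be the probability that $\theta$ is minor or has a type that is not bad. Then
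\begin{equation}\label{lambda}
\mathbf E\,\Phi(\theta)\ge\tfrac12\lambda L(1)-O(\mathcal E).
\end{equation}

We first show that $\lambda_1\le\frac12+O(\eta)$. Let $r\le\alpha/y$ be of type $1$, and let $\ell\ge1$ be the integer nearest to $\alpha/r$. Since $\alpha\le P/2$, we have $\ell<P/r$. As $P/r$ is squarefree, it has a prime factor $p$ that does not divide $\ell$. Then $rp$ is a divisor of $P$ up to $\alpha$, and $\alpha/(rp)$ lies within $y^{-6/5}/p$ of the reduced fraction $\ell/p$. So $rp$ is not of type $1$. Moreover $rp$ determines $p$, because for distinct primes $p,p'\le y$, reduced fractions satisfy
$$\Big|\frac\ell p-\frac{\ell'}{p'}\Big|\ge\frac1{pp'}>y^{-6/5}\Big(\frac1p+\frac1{p'}\Big).$$
Thus $r\mapsto rp$ is injective, and the bound on $\lambda_1$ follows.

Now suppose that $\chi(3)=-1$, so that $3\mid P$. Consider the involution that sends $r$ to $r/3$ if $3\mid r$, and to $3r$ otherwise. It moves a value of $\theta$ near a reduced fraction $a/6$ to one near $a/2$ or $a/18$. By Lemma \ref{divisors}(iii) and $\mathbf P(r>\alpha/3)\ll\eta$,
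$$\lambda_6\le\lambda_2+\lambda_{18}+O(\eta)\le\lambda+O(\eta).$$

Whatever the value of $\chi(3)$, we conclude that $1\le\frac12+2\lambda+O(\eta)$. So \eqref{lambda} shows that \eqref{average} is at least $\frac18L(1)-O(\mathcal E)$. By \eqref{Lone}, this is positive if $M$ is large and then $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Fix $\epsilon>0$ and $c>0$, and take $\delta$ from Lemma \ref{long}. Let $\chi$ satisfy Lemma \ref{typical} and $\gamma(\chi)\ge c/\log X$. For large $X$, Lemmas \ref{short}, \ref{middle} and \ref{long} give $\Sigma(x)\ge0$ for all half-integers $0<x\le qP/2$. Since $\chi_y^*$ is an odd character modulo $qP$, the function $\Sigma$ has period $qP$ and satisfies $\Sigma(qP-x)=\Sigma(x)$. So $\chi_y^*$ has nonnegative partial sums, and by monotonicity so does $\chi_y$. As $\epsilon$ is arbitrary, the second assertion of the theorem follows. The first then follows from \eqref{CS}.
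\end{proof}

\section{Proof of Theorem \ref{below}}

In this section $y\ge2$ is arbitrary. Put
$$G(s)=\frac{L(s)}s\prod_{p\le y}\frac{1-\chi(p)p^{-s}}{1-p^{-s}}.$$
Differentiating each factor gives
\begin{equation}\label{second}
\big(\log(G/L)\big)''(s)\ll\sqrt y\log y\qquad\big(\operatorname{Re}s\ge\tfrac12-\tfrac1{10\log y}\big).
\end{equation}

\begin{lemma}\label{convex}
If $\chi_y$ has nonnegative partial sums, then $G$ is positive and $\log G$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
The sums $S(z)$ are bounded, and the finite product is an absolutely convergent Dirichlet series for $\operatorname{Re}s>0$. So the partial sums of $\chi_y$ up to $z$ are $O_{\chi,y,\sigma}(z^\sigma)$ for every $\sigma>0$, and
$$G(s)=\int_1^\infty\Big(\sum_{n\le z}\chi_y(n)\Big)\frac{dz}{z^{s+1}}\qquad(\operatorname{Re}s>0).$$
The integrand is nonnegative for real $s$, and convexity follows from H\"older's inequality.
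\end{proof}

We test this convexity with
$$R(t)=t\Big(\frac{L'}L\big(\tfrac12+2t\big)-\frac{L'}L\big(\tfrac12+t\big)\Big).$$
The next lemma is the counterpart for characters of \cite[Lemma 2.1]{AX}.

\begin{lemma}\label{clt}
Fix $K\ge1$. Let $\nu\to\infty$ with $\nu\le\log\log X$, and put $t_i=\nu^{2i}/\log X$. Then $(R(t_1),\dots,R(t_K))$ converges in distribution to a vector of independent normal variables with mean $\frac14$ and variance $\frac{13}{144}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{selberg} with $w=X^{1/\nu}$, so that $t_i\log w=\nu^{2i-1}$. By \eqref{Dw}, $|D_w(\sigma_w)|\le\log X$ with probability $1-o(1)$. Since $t_iw^{-t_i/2}\log X\to0$, with probability $1-o(1)$ we have
$$R(t_i)=t_i\sum_n\frac{a_w(n)\Lambda(n)\chi(n)}{\sqrt n}\big(n^{-t_i}-n^{-2t_i}\big)+o(1).$$
The squares of primes contribute $\frac12-\frac14+o(1)$, and higher powers contribute $O(t_i)$.

The sums over primes have length $X^{o(1)}$. By \eqref{orth}, each of their joint moments is within $o(1)$ of the moment in which the $\chi(p)$, for odd $p$, are replaced by independent symmetric variables in $\{0,\pm1\}$ of variance $p/(p+1)$. The coefficients tend to $0$ uniformly. We have $\sum_p(\log p)^2p^{-1-t}\sim t^{-2}$ as $t\to0^+$, and the primes above $w$ are negligible because $t_i\log w\to\infty$. So the variances tend to $\frac14-\frac29+\frac1{16}=\frac{13}{144}$. For $i\ne j$ the covariances are $O(t_it_j/(t_i+t_j)^2)=o(1)$. The moments therefore converge to the stated Gaussian moments.
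\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
By monotonicity it suffices to treat $\chi_y$ with $y\ge2$. Fix $K$. Since $y=o(y_0)$, we have $\sqrt y\log y=o((\log X)^2)$. Let $\nu\to\infty$ so slowly that $t_K^2\sqrt y\log y\to0$.

If $\chi_y$ has nonnegative partial sums, then Lemma \ref{convex} and \eqref{second} give $(\log L)''(\sigma)\ge-O(\sqrt y\log y)$ for $\sigma\ge\frac12$. Hence
$$R(t_i)\ge-O(t_i^2\sqrt y\log y)=-o(1)\qquad(1\le i\le K).$$
By Lemma \ref{clt}, this has probability at most $\kappa^K+o(1)$. Here $\kappa<1$ is the probability that a normal variable with mean $\frac14$ and variance $\frac{13}{144}$ is nonnegative. Now let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{equiv}}

We need a converse to Theorem \ref{above}.

\begin{lemma}\label{converse}
For all $\epsilon>0$ and $C>0$ there is $c>0$ such that the following holds for large $X$. With $y=Cy_0$, the probability that $\chi_y$ has nonnegative partial sums and $\gamma(\chi)\le c/\log X$ is at most $\epsilon$.
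\end{lemma}

\begin{proof}
Suppose that $\chi$ satisfies Lemma \ref{typical}(a), which does not involve $y$, and that $\chi_y$ has nonnegative partial sums. Put
$$\Psi(z)=\frac{G(\sigma_w+z/\log X)}{G(\sigma_w)}\exp\Big(-\frac z{\log X}\frac{G'}G(\sigma_w)\Big).$$
Both $H(\sigma_w)$ and $\sqrt y\log y$ are $O((\log X)^2)$. So \eqref{hadamard} and \eqref{second} give $\Psi(z)\ll_{\epsilon,C}1$ for $|z|\le10\nu$. By Cauchy's estimate, $\Psi'(z)\ll_{\epsilon,C}1$ for $|z|\le9\nu$.

We have $\Psi(0)=1$ and $\Psi'(0)=0$, so Lemma \ref{convex} gives $\Psi\ge1$ on the real interval $[-9\nu,9\nu]$. Hence there is $c=c(\epsilon,C)\in(0,1)$ such that $\Psi$ has no zero with $|\operatorname{Re}z|\le6\nu$ and $|\operatorname{Im}z|\le c$. By (a), a zero of $L$ with $|\gamma|\le c/\log X$ would satisfy $|\beta-\sigma_w|\le6\nu/\log X$, and so would give a zero of $\Psi$ in this rectangle. Therefore $\gamma(\chi)>c/\log X$.
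\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By a diagonal argument, the low-lying zeros hypothesis is equivalent to
\begin{equation}\label{LLZ}
\lim_{c\to0}\ \limsup_{X\to\infty}\ \P\big(\gamma(\chi)\le c/\log X\big)=0.
\end{equation}
If this holds and $y/y_0\to\infty$, then Theorem \ref{above} shows that $\chi_y^*$ and $\chi_y$ have nonnegative partial sums with probability $1-o(1)$.

Conversely, suppose that this conclusion holds for either function whenever $y/y_0\to\infty$. By monotonicity it holds for $\chi_y$. Given $\epsilon>0$, a diagonal argument gives $C$ such that $\chi_{Cy_0}$ has nonnegative partial sums with probability at least $1-\epsilon$ for all large $X$. Lemma \ref{converse} then gives $c>0$ with $\P(\gamma(\chi)\le c/\log X)\le2\epsilon$ for all large $X$. This proves \eqref{LLZ}.
\end{proof}

\begin{remark}
The same threshold governs the weaker condition, of Fekete's type, that $\sum_n\chi_y(n)z^n\ge0$ for $0<z<1$. This condition follows from nonnegativity of the partial sums, or of any of their iterates. In turn it implies Lemma \ref{convex} with $\Gamma(s)$ in place of the factor $1/s$ in $G$, and that is all that Sections 3 and 4 use. So the three theorems hold for each of these notions of positivity. In particular, iterating the sums as in Chowla's method does not lower the order of the bias required.
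\end{remark}

\begin{thebibliography}{99}

\bibitem{AX} R. Angelo and M. W. Xu, \emph{Oscillations of random multiplicative functions under initial bias}, arXiv preprint.

\bibitem{BM} R. C. Baker and H. L. Montgomery, \emph{Oscillations of quadratic $L$-functions}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math. 85, Birkh\"auser, 1990, 23--40.

\bibitem{Ch} S. Chowla, \emph{Note on Dirichlet's $L$-functions}, Acta Arith. 1 (1936), 113--114.

\bibitem{CDH} S. Chowla, M. J. DeLeon and P. Hartung, \emph{On a hypothesis implying the non-vanishing of Dirichlet's $L$-series $L(s,\chi)$ for $s>0$ and real odd characters $\chi$}, J. Reine Angew. Math. 262/263 (1973), 415--419.

\bibitem{CS} J. B. Conrey and K. Soundararajan, \emph{Real zeros of quadratic Dirichlet $L$-functions}, Invent. Math. 150 (2002), 1--44; arXiv:math/0111013.

\bibitem{DD} H. Daboussi and H. Delange, \emph{On multiplicative arithmetical functions whose modulus does not exceed one}, J. London Math. Soc. (2) 26 (1982), 245--264.

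\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{He} H. Heilbronn, \emph{On real characters}, Acta Arith. 2 (1937), 212--213.

\bibitem{Hi} A. Hildebrand, \emph{Integers free of large prime divisors in short intervals}, Quart. J. Math. Oxford (2) 36 (1985), 57--69.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.

\bibitem{Ho} B. Hough, \emph{The distribution of the logarithm in an orthogonal and a symplectic family of $L$-functions}, Forum Math. 26 (2014), 523--546.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

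\bibitem{Ju} M. Jutila, \emph{On mean values of $L$-functions and short character sums with real characters}, Acta Arith. 26 (1975), 405--410.

\bibitem{Kal} A. B. Kalmynin, \emph{Quadratic characters with positive partial sums}, Mathematika 69 (2023), 90--99.

\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{Ku} P. Kucheriaviy, \emph{Positivity of partial sums of a random multiplicative function and corresponding problems for the Legendre symbol}, arXiv:2510.25691.

\bibitem{LN} Y. Lamzouri and K. Nath, \emph{Real zeros of $L'(s,\chi_d)$}, arXiv:2511.02774.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Mean values of character sums}, Canad. J. Math. 31 (1979), 476--487.

\end{thebibliography}

\end{document}
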